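\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{The Migdal--Kadanoff spin glass as a traveling wave:\\
stiffness exponent, scaling limit and sharp transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Ising spin glass on the diamond hierarchical lattice with $b$
branches of $s$ bonds, where the Migdal--Kadanoff renormalization is exact.
Its dimension is $d=1+\log b/\log s$. The scaling theory of this model
postulates that the effective coupling at length $L$ is $L^\theta$ times a
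random variable with a universal law. We prove this for all $b,s\ge2$ and all
symmetric unimodal coupling densities, including the Gaussian, with no moment
assumption. The exponent satisfies $(d-3)/2<\theta<(d-2)/2$. If $\theta<0$, as
for $d=2$, there is no ordered phase, and the correlation length is of order
$\beta^{1/|\theta|}$ at large inverse temperature $\beta$. If $\theta>0$, as
for $d=3$, there is exactly one critical temperature. Above it correlations
decay exponentially, and at every temperature below it the zero-temperature
exponent and limit law apply. The proofs treat the logarithm of the coupling
as the location of a particle in a monotone system, and use truncated
traveling waves as barriers, a method taken from Stolyar's analysis of
cancel-on-completion systems.
\end{abstract}

\section{Introduction}

\subsection{Model introduction and motivation}

The diamond lattice $\Gamma_{n+1}$ consists of $b$ parallel branches, each made
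of $s$ copies of $\Gamma_n$ in series; $\Gamma_0$ is a single edge. The two
poles of $\Gamma_n$ are at distance $L=s^n$. Put Ising spins on the vertices
and independent symmetric couplings on the edges. Summing out the interior
spins leaves an effective coupling $K_n$ between the poles. It obeys, in
distribution,
\begin{equation}\label{rec-K}
K_{n+1}=\sum_{i=1}^b\tanh^{-1}\prod_{j=1}^s\tanh K_n^{ij},\qquad K_0=\beta J,
\end{equation}
where the $K_n^{ij}$ are independent copies of $K_n$, $J$ is an edge coupling
and $\beta$ is the inverse temperature. At zero temperature the recursion is
\begin{equation}\label{rec-J}
J_{n+1}=\sum_{i=1}^b\Big(\prod_{j=1}^s\operatorname{sgn}J_n^{ij}\Big)
\min_{j\le s}|J_n^{ij}|,\qquad J_0=J.
\end{equation}

These recursions have been iterated numerically since the work of Southern and
Young \cite{SY}. They are the standard test case for the scaling, or droplet,
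theory of spin glasses \cite{McM,BM,FH}, which makes the following predictions.
The variable $J_n/L^\theta$ converges in law, for a \emph{stiffness exponent}
$\theta$, and neither $\theta$ nor the shape of the limit depends on the law of
$J$. If $\theta<0$, order exists only at zero temperature, and the correlation
length diverges there with exponent $1/|\theta|$. If $\theta>0$, a single
critical temperature separates the paramagnet from a spin glass phase, and the
whole of that phase has the zero-temperature scaling.

The problem is to prove these statements. One difficulty is that the signs in
\eqref{rec-K} and \eqref{rec-J} cause cancellations, so strengthening a
coupling can weaken the output. Another is that no formula is available for
$\theta$ or for the limit law.

\subsection{Paper contributions}

We prove the above predictions for all $b,s\ge2$ when $J$ is symmetric and
unimodal. An atom at zero, that is, bond dilution, is allowed as long as the
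nonzero bonds percolate. Informally, the results are as follows; the formal
statements are in Section~\ref{sec-main}.
\begin{itemize}
\item The stiffness exponent exists, and $J_n/L^\theta$ converges to a multiple
of a random variable $Y$. Both $\theta$ and the law of $Y$ depend only on
$(b,s)$. (Theorem~\ref{thm-zero})
\item We have $(d-3)/2<\theta<(d-2)/2$, so $\theta<0$ for $d\le2$ and
$\theta>0$ for $d\ge3$. (Theorem~\ref{thm-bounds})
\item If $\theta\le0$, correlations decay exponentially at every positive
temperature. If $\theta<0$, the correlation length is of order
$\beta^{1/|\theta|}$. (Theorem~\ref{thm-low-d})
\item If $\theta>0$, there is one critical point $\beta_c$ and no intermediate
phase. For every $\beta>\beta_c$, $K_n/L^\theta$ converges to a multiple of
$Y$. The transition is continuous, and \eqref{rec-K} has a nontrivial fixed
distribution. (Theorem~\ref{thm-high-d})
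\end{itemize}

The method comes from Stolyar's study \cite{St} of particles on a line whose
dynamics is monotone and commutes with shifts. There a traveling wave is cut at
a quantile, and the mass that was cut off is placed at infinity. The resulting
\emph{reduced} wave, slightly slowed down, is a barrier for other trajectories,
and this can force the wave speed to be unique; see
\cite[Section 4.2 and Theorems 7.6--7.9]{St}.

Here the particle location is $\log|J_n|$ and the wave speed is $\theta\log s$.
Two further observations make the method work. First, both recursions preserve
symmetric unimodality, and on such laws they are monotone despite the
cancellations. Second, a reduced state is a barrier even along a critical
trajectory of \eqref{rec-K}, which is not a traveling wave. This is what
excludes an intermediate phase.

\subsection{Prior work}

That Migdal--Kadanoff recursions are exact on hierarchical lattices was observed
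in \cite{BO}. Gardner \cite{Ga} studied the spin glass by an expansion for large
$b$. Accurate numerical values of $\theta$ are known; for $s=2$ and $d=3$ it is
about $0.26$ \cite{Bo}. Monthus and Garel \cite[Section IV]{MG} assume the
scaling form of $J_n$ and derive the tail of the limit law from it.

The closest rigorous work is that of Collet and Eckmann \cite{CE}. They analyze
the high- and low-temperature regimes of the hierarchical spin glass, including
its order parameter, and exhibit a critical point in high dimension. We
therefore claim no priority for the mere existence of order at very low
temperature. We know of no earlier proof, in the physical dimensions $d=2,3$,
of the existence of $\theta$ and of the scaling limit, or of the uniqueness of
the critical temperature in $d=3$.

Several of our tools are classical. Monotonicity of sums of symmetric unimodal
variables is due to Birnbaum \cite{Bi}; see also \cite{DJ}. Trading a vertical
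error for a small shift of a bistable front is the device of Fife and McLeod
\cite{FM}, developed for nonlocal equations by Chen \cite{Ch}. Cut-off and
comparison arguments for other hierarchical recursions, without signs, appear
in \cite{KKT} for random metrics and in \cite{Mo} for series-parallel graphs.

\subsection{Paper layout}

Section~\ref{sec-notation} fixes notation and Section~\ref{sec-model} defines
the model. Section~\ref{sec-tools} gives the monotonicity properties and the
reduced-state barrier. Section~\ref{sec-waves} treats traveling waves. The main
results are in Section~\ref{sec-main}, the deferred proofs in
Section~\ref{sec-proofs}, and the remaining questions in
Section~\ref{sec-discussion}.

\section{Basic notation and terminology}\label{sec-notation}

A \emph{state} is a convex non-increasing function $u:(0,\infty)\to[0,1]$, and
$\cU$ is the set of states. We write $u(0)$ and $u(\infty)$ for the limits at
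the two ends. A symmetric random variable $X$ in $[-\infty,\infty]$ \emph{has
state} $u$ if $\P(|X|>x)=u(x)$ for all $x>0$. A finite symmetric variable has a
state exactly when it is unimodal. A state is \emph{proper} if $u(0)=1$ and
$u(\infty)=0$. We denote by $\cF$ the set of proper states that are positive
everywhere.

Inequalities between functions are pointwise on $(0,\infty)$, and $\|\cdot\|$ is
the supremum norm. The dilation $D_au(x)=u(x/a)$ multiplies $X$ by $a$. We write
$p_u$ for minus the right derivative of $u$. By convexity,
\begin{equation}\label{slope}
xp_u(x)\le\min\{1-u(x),\,2u(x/2)\},
\end{equation}
and $p_u>0$ everywhere if $u\in\cF$. Every state is a mixture of the states
$(1-x/\ell)_+$, $\ell\in[0,\infty]$, of the uniform laws on $[-\ell,\ell]$
(Khintchine's representation \cite{DJ}). Here $\ell=0$ and $\ell=\infty$ give
the constants $0$ and $1$.

Convergence of states means pointwise convergence. It is locally uniform and
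equivalent to convergence in $L^1(e^{-x}dx)$, and it makes $\cU$ a compact
convex set. It is uniform when the limit is proper. Similarly, by monotonicity
of the functions,
\begin{equation}\label{one-sided}
u_k\to u\ge v-\delta,\ \ v\text{ proper}\quad\Longrightarrow\quad
u_k\ge v-\delta-o(1)\ \text{ uniformly.}
\end{equation}
Convergence in distribution is denoted by $\Rightarrow$.

\section{Model}\label{sec-model}

\subsection{The spin glass}

Fix integers $b,s\ge2$. The graph $\Gamma_n$ has $L^d$ edges, where $L=s^n$ and
$d=1+\log b/\log s$. The energy of $\sigma\in\{\pm1\}^{\Gamma_n}$ is
$-\sum_{xy}J_{xy}\sigma_x\sigma_y$, where the sum is over edges and the $J_{xy}$
are independent copies of $J$.

Let $Z^+$ and $Z^-$ be the partition functions with equal and with opposite
spins at the poles $A,B$. Then $K_n=\frac12\log(Z^+/Z^-)$ satisfies
\eqref{rec-K}. Half the difference of the corresponding ground state energies,
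$J_n=\lim_{\beta\to\infty}K_n/\beta$, satisfies \eqref{rec-J}. The spin glass
correlation of the poles is
\[
m_n(\beta)=\E\langle\sigma_A\sigma_B\rangle^2=\E\tanh^2K_n .
\]

\subsection{The renormalization maps}

For $y\in[0,\infty]^s$ put
\[
\phi_T(y)=\min_jy_j,\qquad \phi_S(y)=\tanh^{-1}\prod_j\tanh y_j .
\]
The letter $G$ stands for either $T$ or $S$. Take $bs$ independent symmetric
\emph{inputs}, in $b$ groups of $s$. Each group $X_1,\dots,X_s$ produces a
\emph{branch}, a symmetric variable with absolute value
$\phi_G(|X_1|,\dots,|X_s|)$. The \emph{output} is the sum of the $b$ independent
branches. A sum with an infinite term is declared infinite.

If all inputs have state $u$, then $Gu(x)$ denotes the probability that the
output exceeds $x$ in absolute value. We write $G^0u$ and $G^\infty u$ for the
same function when one input is replaced by $0$ or by $\infty$. If $J$ has state
$u$, then $J_n$ corresponds to $T^nu$, and $K_n$ to $S^nD_\beta u$.

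Let $g(q)=1-(1-q^s)^b$ be the percolation map of $\Gamma_1$. It has one fixed
point $p_c$ in $(0,1)$, and $g'(p_c)>1$ \cite{MS}. Its iterates tend to $0$
below $p_c$ and to $1$ above $p_c$. Branches have no atoms except at $0$ and
$\pm\infty$ (Lemma~\ref{lem-mono}), and $\phi_G\le\min$. Hence
\begin{equation}\label{perc}
Gu(0)=g(u(0)),\qquad Gu(\infty)=g(u(\infty)),\qquad Gu(bx)\le g(u(x)).
\end{equation}
In particular, the constant state $q$ is mapped to the constant $g(q)$.

\subsection{Assumption on the couplings}

The following is assumed in all results about $J_n$ and $K_n$.

\begin{assumption}\label{ass}
The coupling $J$ is finite, symmetric and unimodal, and $\P(J\ne0)>p_c$.
\end{assumption}

It holds for every even density that is non-increasing on $(0,\infty)$, for
example the Gaussian, uniform and Cauchy densities. If $\P(J\neq0)<p_c$, then
$\P(K_n=0)\to1$ by \eqref{perc}.

\section{Useful tools}\label{sec-tools}

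\subsection{Basic monotonicity and continuity}

\begin{lem}\label{lem-mono}
Suppose that the inputs have states, not necessarily equal.

(i) Each branch, and each sum of branches, has a state. The state of a sum of
branches is non-decreasing in the state of each branch and of each input.

(ii) The map $G:\cU\to\cU$ is continuous. The maps $G,G^0,G^\infty$ are
$bs$-Lipschitz for $\|\cdot\|$. If $u\le v$, then
\begin{equation}\label{influence}
0\le Gv-Gu\le bs\,\|v-u\|\,\min\{G^\infty v,\ 1-G^0u\}.
\end{equation}
\end{lem}

\begin{lem}\label{lem-strict}
Let $c_0=\frac12\log s$.

(i) For every state $u$ we have $TD_au=D_aTu$ for $a>0$, $SD_au\ge D_aSu$ for
$a\ge1$, and
\[
T\big(u(\cdot+c_0)\big)\le Su\le Tu .
\]

(ii) Let $v\in\cF$. Then $Gv\in\cF$, and the following inequalities are strict
at every point: $Tv>Sv$; $SD_av>D_aSv$ for $a>1$; and $Tu>Tv$ for every state
$u\ge v$ with $u\ne v$.
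\end{lem}

The proofs are in Sections~\ref{pf-mono} and~\ref{pf-strict}.

\subsection{Reduced states}

If $v$ is a state, then so is $(v-\delta)_+$. It is obtained by moving the top
mass $\delta$ of $|X|$ to $0$, that is, to $-\infty$ on the logarithmic scale.
We call it a \emph{reduced state}. The next lemma says that one step of the
dynamics restores half of the removed mass, at the cost of a shift of order
$\delta$.

\begin{lem}\label{lem-reduced}
Let $\cK\subset\cF$ be compact. There are $C\ge1$ and $0<\delta_0\le1/(4C)$ with
the following property. Let $v$ be a state within $\|\cdot\|$-distance
$\delta_0$ of $\cK$, let $0\le\delta\le\delta_0$, and let $a>0$, with $a\ge1$ if
$G=S$. Then for every state $u$,
\[
u\ge D_av-\delta\quad\Longrightarrow\quad Gu\ge D_{a(1-C\delta)}Gv-\delta/2 .
\]
\end{lem}

\begin{proof}
Put $\tilde v=(v-\delta)_+$. Then $Gu\ge GD_a\tilde v\ge D_aG\tilde v$, so it
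suffices to show that $G\tilde v\ge D_{1-C\delta}Gv-\delta/2$.

For $k\in\cK$ we have $G^\infty k(\infty)=0$ because $s\ge2$, and $G^0k(0)=1$
because $b\ge2$. The set $\cK$ consists of proper states, so it is also compact
for $\|\cdot\|$. Using the Lipschitz bounds, we can choose $x_0<x_1$, then $c>0$
and $\delta_0$, so that for all admissible $v$ and $\delta$,
\[
1-G^0\tilde v(x_0)\le\frac1{2bs},\qquad G^\infty v(x_1)\le\frac1{2bs},\qquad
Gv(2x_1)-Gv(3x_1)\ge cx_1 .
\]
The last choice uses $G\cK\subset\cF$.

Outside $[x_0,x_1]$, \eqref{influence} gives $G\tilde v\ge Gv-\delta/2$, which
is enough. On $[x_0,x_1]$ it gives $G\tilde v\ge Gv-bs\delta$. By convexity,
$p_{Gv}\ge c$ on $(0,2x_1]$. So on $[x_0,x_1]$ we have
$Gv-D_{1-C\delta}Gv\ge cx_0C\delta$, provided $C\delta\le1/2$. Take
$C=\max\{1,bs/(cx_0)\}$ and decrease $\delta_0$ if necessary.
\end{proof}

A strict inequality between states yields a shift that is large compared with
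the mass it costs.

\begin{lem}\label{lem-slide}
Let $u_k\to u$ and $v_k\to v$ in $\cU$, where $v$ is proper and $u>v$
everywhere. Fix $\kappa>0$. For every sufficiently small $\eta>0$ we have
$u_k\ge D_{1+\eta}v_k-\kappa\eta$ for all large $k$.
\end{lem}

\begin{proof}
Let $\eta\le1$ and $y=x/(1+\eta)$. Then $v(y)-v(x)\le\eta\,yp_v(y)$. By
\eqref{slope}, this is at most $\kappa\eta/2$ for $x$ outside a compact interval
that does not depend on $\eta$. On that interval $u-v$ is bounded away from
zero. Hence $u\ge D_{1+\eta}v-\kappa\eta/2$ for small $\eta$. Now use
\eqref{one-sided} and $\|v_k-v\|\to0$.
\end{proof}

\section{Traveling waves}\label{sec-waves}

A solution of $Tw=D_\lambda w$ is a wave that moves with speed $\log\lambda$ on
the logarithmic scale.

\begin{lem}\label{lem-wave}
There are $\lambda>0$ and $w\in\cF$ with $Tw=D_\lambda w$ and $p_w(0)=1$, such
that $w$ is the state of a variable $Y$ with a log-concave density.
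\end{lem}

The proof is in Section~\ref{pf-wave}. Fix such a pair and put
\[
\theta=\log\lambda/\log s,\qquad R=D_{1/\lambda}T,
\]
so that $\lambda^n=L^\theta$ and $Rw=w$. Let $C,\delta_0$ be given by
Lemma~\ref{lem-reduced} for $G=T$ and $\cK=\{w\}$, and let $\rho_0=\delta_0/4$.
Comparisons with the wave are started by the following obvious facts:
\begin{equation}\label{start}
\begin{aligned}
u(x)\ge1-\delta,\ \ w(x/a)\le\delta\quad&\Longrightarrow\quad u\ge D_aw-\delta,\\
u(x)\le\delta,\ \ w(x/a)\ge1-\delta\quad&\Longrightarrow\quad u\le D_aw+\delta.
\end{aligned}
\end{equation}

We call a sequence of states $(u_n)$ a \emph{trajectory with errors}
$\epsilon_n\ge0$ if
\[
R\big(u_n(\cdot+\epsilon_n)\big)\le u_{n+1}\le Ru_n .
\]
The states of $J_n/\lambda^n$ form a trajectory with zero errors. By
Lemma~\ref{lem-strict}(i), the states of $K_n/(\beta\lambda^n)$ form a
trajectory with errors $c_0/(\beta\lambda^n)$.

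\begin{lem}\label{lem-barrier}
Let $(u_n)$ be a trajectory with errors $\epsilon_n$.

(i) If $u_N\le D_aw+\delta$ with $\delta\le\delta_0$, then
$u_{N+k}\le D_{a/(1-2C\delta)}w+2^{-k}\delta$ for all $k\ge0$.

(ii) Let $N\le N'\le\infty$. Suppose that $u_N\ge D_aw-\delta$ and
\[
\rho:=\delta+a^{-1}\sum_{N\le n<N'}\epsilon_n\le\rho_0 .
\]
Then $u_n\ge D_{a(1-4C\rho)}w-\delta_n$ for all finite $n$ with $N\le n\le N'$,
where $\delta_n\ge0$ and $\sum_n\delta_n\le4\rho$.
\end{lem}

\begin{proof}
(i) Suppose that $u\le w+\delta$. The state $v=\max\{u,w\}$ is within $\delta$
of $w$, and $w\ge v-\delta$. Lemma~\ref{lem-reduced} gives
$w=Rw\ge D_{1-C\delta}Rv-\delta/2$. Hence
$Ru\le D_{1/(1-C\delta)}w+\delta/2$. Dilate and iterate.

(ii) Put $a_N=a$, $\delta_N=\delta$, and
\[
\delta_n'=\delta_n+2\epsilon_n/a,\qquad \delta_{n+1}=\delta_n'/2,\qquad
a_{n+1}=a_n(1-C\delta_n').
\]
Then $\sum\delta_n'\le4\rho\le\delta_0$ and $\sum\delta_n\le3\rho$, and so
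$a_n\ge a(1-4C\rho)\ge a/2$. Suppose that $u_n\ge D_{a_n}w-\delta_n$. Since $w$
is $1$-Lipschitz, $u_n(\cdot+\epsilon_n)\ge D_{a_n}w-\delta_n'$.
Lemma~\ref{lem-reduced} then gives $u_{n+1}\ge D_{a_{n+1}}w-\delta_{n+1}$.
\end{proof}

\begin{prop}\label{prop-conv}
Let $(u_n)$ be a trajectory with summable errors and $u_0(\infty)<p_c$. Suppose
that the hypothesis of Lemma~\ref{lem-barrier}(ii) holds for some $N$, with
$N'=\infty$. Then $u_n\to D_{a_*}w$ for some $a_*\in(0,\infty)$.
\end{prop}

\begin{proof}
By \eqref{perc}, $u_n(\infty)\to0$. By \eqref{start} and
Lemma~\ref{lem-barrier}, all limit points of $(u_n)$ lie between two dilations
of $w$. Let $a_*\in(0,\infty)$ be the largest number such that every limit point
is at least $D_{a_*}w$.

Suppose that $u_{n_k}\to u\ne D_{a_*}w$. The errors tend to zero, so
$u_{n_k+1}\to Ru$. By Lemma~\ref{lem-strict}(ii), $Ru>D_{a_*}w$ everywhere.
Take $\kappa=1/(32C)$ and a small $\eta$. Lemma~\ref{lem-slide} gives
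\[
u_{n_k+1}\ge D_{a_*(1+\eta)}w-\kappa\eta
\]
for large $k$. Apply Lemma~\ref{lem-barrier}(ii) from time $n_k+1$, with $k$ so
large that $\rho\le2\kappa\eta$. It shows that every limit point is at least
$D_{a_*(1+\eta)(1-\eta/4)}w$. This contradicts the definition of $a_*$.
\end{proof}

\section{Main results}\label{sec-main}

The exponent $\theta$ and the variable $Y$ are those of Section~\ref{sec-waves}.
They depend only on $(b,s)$.

\begin{thm}\label{thm-zero}
There is $a\in(0,\infty)$, depending on the law of $J$, such that
\[
J_n/L^\theta\Rightarrow aY .
\]
Moreover, if $u$ is a proper state with $Tu=D_{\lambda'}u$, then
$\lambda'=\lambda$ and $u$ is a dilation of $w$.
\end{thm}

\begin{proof}
Let $u$ be the state of $J$ and $u_n=R^nu$. By \eqref{perc}, $u_n(0)\to1$. By
\eqref{start}, $u_N\ge D_{a'}w-\rho_0$ for some $N$ and $a'>0$. So
Proposition~\ref{prop-conv} applies. If $Tu=D_{\lambda'}u$, then
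$R^nu=D_{(\lambda'/\lambda)^n}u$ converges to a dilation of $w$, which proves
the last claim.
\end{proof}

\begin{thm}\label{thm-bounds}
We have
\[
\frac b{s^2}<\lambda^2<\frac{6b}{(s+1)(s+2)}\le\frac bs ,
\qquad\text{and so}\qquad \frac{d-3}2<\theta<\frac{d-2}2 .
\]
\end{thm}

\begin{proof}
Let $Q$ be the quantile function of $|Y|$. It is convex and unbounded, with
$Q(0)=0$. So $Q(t)/t$ is non-decreasing and not constant. Taking second moments
in $Tw=D_\lambda w$ gives
\[
\lambda^2\int_0^1Q(t)^2dt=b\int_0^1Q(t)^2\,s(1-t)^{s-1}dt .
\]
Under the probability measure $3t^2dt$, the functions $(Q(t)/t)^2$ and
$s(1-t)^{s-1}$ are monotone in opposite directions, so their covariance is
strictly negative. Hence
\[
\lambda^2<b\int_0^13t^2s(1-t)^{s-1}dt=\frac{6b}{(s+1)(s+2)} .
\]
Also $(s+1)(s+2)-6s=(s-1)(s-2)\ge0$.

For the lower bound, $w(x)\ge(1-x)_+$ gives $w(x)^s\ge(1-sx/2)_+^2$. The right
side is the state of a sum of two independent uniform variables on
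$[-1/s,1/s]$. By Lemma~\ref{lem-mono}, $Tw$ dominates the state of a sum of $2b$
such variables. Compare slopes at $0$ and use Fourier inversion. Since
$|\sin t/t|\le e^{-t^2/6}$ for $|t|\le\pi$, we get
\[
\frac1\lambda=p_{Tw}(0)\le\frac s\pi\int_{\mathbb R}\Big(\frac{\sin t}t\Big)^{2b}dt
\le\frac s{\sqrt b}\Big(\sqrt{\frac3\pi}+\frac{2\sqrt b}{(2b-1)\pi^{2b}}\Big).
\]
The last bracket decreases in $b$ and is less than $0.99$ at $b=2$.
\end{proof}

To state the results at positive temperature, we define the correlation length.
For a state $u$ of a variable $X$, let $m(u)=\E\tanh^2X$. This is a continuous
function of $u$, and
\begin{equation}\label{m-rec}
m(u)^s\le m(Su)\le b^2m(u)^s .
\end{equation}
Indeed, a single branch has $m$ equal to $m(u)^s$. The output dominates one
branch by Lemma~\ref{lem-mono}, which gives the lower bound. The upper bound
follows from $\tanh^2\sum_iy_i\le b\sum_i\tanh^2y_i$.

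By \eqref{m-rec}, $s^{-n}\log m_n$ is non-decreasing and $s^{-n}\log(b^2m_n)$ is
non-increasing. Write their common limit as $-1/\xi$. The \emph{correlation
length} $\xi=\xi(\beta)\in(0,\infty]$ then satisfies, for all $n$,
\begin{equation}\label{xi}
b^{-2}e^{-L/\xi}\le m_n(\beta)\le e^{-L/\xi}.
\end{equation}
In particular, $\xi<\infty$ if and only if $K_n\Rightarrow0$.

\begin{thm}\label{thm-low-d}
If $\theta\le0$, then $\xi(\beta)<\infty$ for every $\beta<\infty$. If
$\theta<0$, in particular if $d\le2$, there are $c_1,c_2\in(0,\infty)$ such that
for all large $\beta$,
\[
c_1\beta^{1/|\theta|}\le\xi(\beta)\le c_2\beta^{1/|\theta|}.
\]
\end{thm}

The proof is in Section~\ref{pf-low-d}.

\begin{thm}\label{thm-high-d}
Suppose that $\theta>0$, which holds if $d\ge3$. There is $\beta_c\in(0,\infty)$,
depending on the law of $J$, with the following properties.

(i) If $\beta<\beta_c$, then $\xi(\beta)<\infty$. As $\beta\uparrow\beta_c$,
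$\xi(\beta)\to\infty$.

(ii) If $\beta>\beta_c$, then $K_n/L^\theta\Rightarrow\Upsilon(\beta)Y$ for some
$\Upsilon(\beta)\in(0,\infty)$; in particular $m_n(\beta)\to1$. As
$\beta\downarrow\beta_c$, $\Upsilon(\beta)\to0$.

(iii) If $\beta=\beta_c$, then $(K_n)$ is tight, and every subsequential limit
has a density and unbounded support.

(iv) The recursion \eqref{rec-K} has a fixed distribution with a symmetric
unimodal density.
\end{thm}

The proof is in Section~\ref{pf-high-d}.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Lemma~\ref{lem-mono}}\label{pf-mono}

\emph{Branches.} For $G=T$, the tail of a branch is a product of non-negative
convex non-increasing functions, so it is a state.

For $G=S$, the operation $\phi_S$ is associative, so we may take $s=2$. By
Khintchine's representation, we may take the two absolute values uniform on
$[0,\ell_1]$ and $[0,\ell_2]$. The cases $\ell_i\in\{0,\infty\}$ are trivial.
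Introduce the dual coupling $y^*=-\frac12\log\tanh y$. It decreases in $y$, and
\[
\phi_S(y_1,y_2)^*=y_1^*+y_2^*,\qquad
\Big|\frac{dy^*}{dy}\Big|=\frac1{\sinh2y}=\sinh2y^* .
\]
So the dual of the $i$-th input has density $1/(\ell_i\sinh2t)$ on
$(\ell_i^*,\infty)$. At a point $x$ with $x^*>\ell_1^*+\ell_2^*$, the density of
$\phi_S$ is therefore $1/(\ell_1\ell_2)$ times
\begin{equation}\label{dual}
\int_{\ell_1^*}^{x^*-\ell_2^*}\frac{\sinh2x^*\,dt}{\sinh2t\,\sinh2(x^*-t)}
=\int_{\ell_1^*}^{x^*-\ell_2^*}\coth2t\,dt+\int_{\ell_2^*}^{x^*-\ell_1^*}\coth2t\,dt .
\end{equation}
It vanishes at other points. The right side increases strictly with $x^*$. So
the density is non-increasing in $x$, and strictly decreasing on
$(0,\phi_S(\ell_1,\ell_2))$.

\emph{Sums.} Two independent symmetric uniform variables have a unimodal sum. By
mixing, sums of independent variables with states have states. Likewise, if $W$
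has a state, then
\begin{equation}\label{anderson}
r\mapsto\P(|W+r|>x)\quad\text{is non-decreasing on }[0,\infty],
\end{equation}
because this holds for uniform $W$. Taking $W$ to be the sum of the other
branches gives monotonicity in the state of one branch. Since $\phi_G$ is
non-decreasing, monotonicity in each input follows.

\emph{The bounds.} Change the inputs from state $u$ to state $v$ one at a time.
For the input being changed, let $h(y)$ be the probability that the output
exceeds $x$ in absolute value, given that this input has absolute value $y$. By
\eqref{anderson}, $h$ is non-decreasing. The change in probability is
\[
\int_{h(0)}^{h(\infty)}\big[\P_v(h>t)-\P_u(h>t)\big]\,dt ,
\]
and its absolute value is at most $\|v-u\|\,(h(\infty)-h(0))$. This gives the
Lipschitz bounds. If $u\le v$, then $h(\infty)\le G^\infty v(x)$ and
$h(0)\ge G^0u(x)$ by (i), which gives \eqref{influence}.

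\emph{Continuity.} If $u_k\to u$, the branches converge in law on
$[-\infty,\infty]$, since $\phi_G$ is continuous. By \eqref{slope}, the finite
part of a branch has density at most $1/(2M)$ outside $[-M,M]$. So the
probability that some branch lies outside $[-M,M]$ while the output lies in
$[-x,x]$ is at most $bx/M$, uniformly in $k$. On the event that all branches lie
in $[-M,M]$, ordinary weak convergence applies, because the limiting laws have
no atoms at $\pm M$ or $\pm x$. Let $M\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem-strict}}\label{pf-strict}

(i) The function $\phi_T$ is homogeneous. For two arguments,
\[
\phi_S(y_1,y_2)=\frac12\int_{|y_1-y_2|}^{y_1+y_2}\tanh t\,dt,\qquad
e^{-2\phi_S(y_1,y_2)}=\frac{e^{-2y_1}+e^{-2y_2}}{1+e^{-2y_1-2y_2}} .
\]
By induction on the number of arguments, for $y\in(0,\infty)^s$ and $a>1$,
\begin{equation}\label{phi}
\phi_S(ay)>a\phi_S(y),\qquad \min_jy_j-c_0\le\phi_S(y)<\min_jy_j .
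\end{equation}
The weak inequalities extend to $[0,\infty]^s$. They order the states of the
branches, and Lemma~\ref{lem-mono}(i) orders the outputs.

(ii) It is clear that $Gv\in\cF$. A branch with inputs of state $v\in\cF$ has a
density that is strictly decreasing in $|x|$. For $T$ this follows from the
formula $\frac s2v^{s-1}p_v$. For $S$ it follows from \eqref{dual}, since the
mixing variables $\ell_i$ are finite, positive and unbounded.

If an even density $f$ is strictly decreasing in $|x|$, then
$r\mapsto\int_{r-\ell}^{r+\ell}f$ is strictly decreasing on $[0,\infty)$ for
each $\ell>0$. Hence the sum $W$ of $b-1$ such branches also has a strictly
decreasing density, and the function in \eqref{anderson} is strictly increasing.
So replacing the remaining branch by one with a larger and different state
increases the state of the output at every point. Replacing the other branches
can only increase it further.

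In each of the three claims, the branch states are ordered and different. This
follows from \eqref{phi} for the first two, and from $u^s\ne v^s$ for the third.
\qed

\subsection{Proof of Lemma~\ref{lem-wave}}\label{pf-wave}

Let $\mathcal L$ be the set of states of symmetric log-concave densities. If
$u\in\mathcal L$, then $u$ and $p_u$ are non-increasing and log-concave. So the
branch density $\frac s2u(|x|)^{s-1}p_u(|x|)$ is log-concave. Convolution
preserves log-concavity, and hence $T\mathcal L\subset\mathcal L$.

For $u\in\mathcal L$ we have
\[
(1-u(x))/x\le p_u(0)\le-x^{-1}\log u(x),
\]
and both bounds tend to $p_u(0)$ as $x\to0$. So $p_u(0)$ is continuous on
$\mathcal L$. Therefore $u\mapsto D_{p_{Tu}(0)}Tu$ is a continuous self-map of
$\mathcal L_1=\{u\in\mathcal L:p_u(0)=1\}$.

Put $I=p_u\circ u^{-1}$, so that $u^{-1}(q)=\int_q^1dt/I(t)$ and
$I'(u(x))=-(\log p_u)'(x)$. This identifies $\mathcal L_1$ with the set of
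concave non-decreasing functions $I:(0,1]\to[0,1]$ with $I(1)=1$. That set is
convex and compact under locally uniform convergence. Its elements satisfy
$I(q)\ge q$, so $I\mapsto u$ is continuous and hence a homeomorphism. The
Schauder--Tychonoff theorem gives $w\in\mathcal L_1$ with $Tw=D_\lambda w$.

Comparing second moments gives $\lambda^2\le b$. If $Y$ were bounded, comparing
the endpoints of the supports would give $\lambda=b$. So $w\in\cF$. \qed

\subsection{Proof of Theorem~\ref{thm-low-d}}\label{pf-low-d}

Let $u$ be the state of $J$.

\emph{The case $\lambda<1$.} The state of $K_n$ is at most that of $\beta J_n$,
and $(J_n/\lambda^n)$ is tight by Theorem~\ref{thm-zero}. So there is $c>0$ such
that $m_n(\beta)\le b^{-2}e^{-1}$ whenever $\beta\lambda^n\le c$. For such $n$,
\eqref{xi} gives $\xi\le s^n$. Taking the first such $n$ proves finiteness and
the upper bound.

For the lower bound, let $u_n$ be the state of $K_n/(\beta\lambda^n)$. Fix $N$
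and $a$ with $R^Nu\ge D_aw-\rho_0/4$. As $\beta\to\infty$ the first $N$ errors
vanish, so $u_N\to R^Nu$. By \eqref{one-sided}, $u_N\ge D_aw-\rho_0/2$ for large
$\beta$.

The errors $c_0/(\beta\lambda^k)$ grow geometrically in $k$. So there is $c'>0$
such that $a^{-1}\sum_{k<n}\epsilon_k\le\rho_0/2$ whenever
$\beta\lambda^n\ge c'$. For such $n\ge N$, Lemma~\ref{lem-barrier}(ii) gives
$u_n\ge D_{a/2}w-1/4$. Hence $m_n(\beta)$ is bounded below by a positive
constant. Apply \eqref{xi} with the last such $n$.

\emph{The case $\lambda=1$.} Here $R=T$, and $u_n=S^nD_\beta u$ is a trajectory
with errors $c_0$. Let $a_*$ be the infimum of the $a$ such that all limit
points of $(u_n)$ are at most $D_aw$. It is finite by \eqref{start} and
Lemma~\ref{lem-barrier}(i).

Suppose that $a_*>0$. Put $w_*=D_{a_*}w$ and take a convergent subsequence
$u_{n_k}$. Then $v_k=\max\{u_{n_k+1},Sw_*\}$ converges to $Sw_*$, and
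$Sw_*<Tw_*=w_*$. Lemma~\ref{lem-slide} with $\kappa=1/(8C)$ gives
$w_*\ge D_{1+\eta}v_k-\kappa\eta$. Hence
\[
u_{n_k+1}\le D_{a_*/(1+\eta)}w+\kappa\eta .
\]
By Lemma~\ref{lem-barrier}(i), all limit points are at most $D_aw$ with
$a=a_*/((1+\eta)(1-\eta/4))<a_*$, a contradiction. So $u_n\to0$ and
$\xi<\infty$. \qed

\subsection{Proof of Theorem~\ref{thm-high-d}}\label{pf-high-d}

Throughout, $\lambda>1$. By Theorem~\ref{thm-bounds}, this implies $b>s$.

\subsubsection{The two phases}

Define the paramagnetic, ordered and critical sets by
\[
\cP=\{u:S^nu\to0\},\qquad \cO=\{u:S^nu\to1\},\qquad \cC=\cU\setminus(\cP\cup\cO).
\]
By \eqref{m-rec}, $u\in\cP$ if and only if $m(S^nu)<b^{-2}$ for some $n$. So
$\cP$ is open.

The states $D_{\lambda^{-n}}S^nu$ form a trajectory with errors
$c_0\lambda^{-n}$. Choose $a$ with $a^{-1}\sum_nc_0\lambda^{-n}\le\rho_0/2$, and
then $\bar x$ with $w(\bar x/a)\le\rho_0/2$. If $u(\bar x)>1-\rho_0/2$, then
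\eqref{start} and Lemma~\ref{lem-barrier}(ii) show that $u\in\cO$. Thus
$u\in\cO$ if and only if $S^nu(\bar x)>1-\rho_0/2$ for some $n$. So $\cO$ is
open, and Proposition~\ref{prop-conv}, started at such an $n$, gives
\begin{equation}\label{ordered}
u\in\cO,\ u(\infty)=0\quad\Longrightarrow\quad
D_{\lambda^{-n}}S^nu\to D_\Upsilon w\ \text{ for some }\Upsilon\in(0,\infty).
\end{equation}

The set $\cC$ is compact and $S\cC\subset\cC$. A state below an element of $\cP$
is in $\cP$, and a state above an element of $\cO$ is in $\cO$. A constant $q$
is in $\cP$ if $q<p_c$, and in $\cO$ if $q>p_c$.

\subsubsection{Critical trajectories stay at scale one}

The constant $p_c$ is a degenerate critical fixed point. We must show that the
trajectories of interest stay away from it.

For small $\epsilon>0$, let $z(x)=p_c-\epsilon\min\{x,1\}$. An input with this
state is $0$ with probability $1-p_c$, infinite with probability $p_c-\epsilon$,
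and uniform on $[-1,1]$ otherwise. Suppose that exactly one input is uniform,
the other inputs of its branch are infinite, and every other branch contains a
zero. Then the output equals the uniform input up to sign. Since $Tz(0)=p_c$,
it follows that
\begin{equation}\label{repel}
Tz(x)\le p_c-\gamma\epsilon\min\{x,1\}\le z(\gamma x),
\end{equation}
where
\[
\gamma=bs\,(p_c-\epsilon)^{s-1}\big[(1-\epsilon)^s-(p_c-\epsilon)^s\big]^{b-1}.
\]
The second inequality in \eqref{repel} needs $\gamma\ge1$. As $\epsilon\to0$,
$\gamma\to g'(p_c)>1$. Fix $\epsilon$ with $\gamma>1$, and fix
$x_*\in(1/\gamma,1)$.

We claim that there is $M$ such that
\begin{equation}\label{contract}
v\in\cC,\ X\ge M,\ v(X)\le p_c-\epsilon\quad\Longrightarrow\quad
Sv(x_*X)\le p_c-\epsilon .
\end{equation}
Otherwise take counterexamples $(v_k,X_k)$ with $X_k\to\infty$ and
$D_{1/X_k}v_k\to\hat v$. Suppose that $\hat v(x)>q>p_c$ for some $x$. Then for
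large $k$, $v_k$ dominates the state $y\mapsto q(1-y/(xX_k))_+$. These states
tend to the constant $q\in\cO$, so $v_k\in\cO$ for large $k$, which is false.
Hence $\hat v\le p_c$. Also $\hat v(1)\le p_c-\epsilon$, so $\hat v\le z$ by
convexity. Since $S\le T$,
\[
\limsup_kSv_k(x_*X_k)\le T\hat v(x_*)\le p_c-\gamma\epsilon x_*<p_c-\epsilon .
\]
This contradiction proves \eqref{contract}.

By \eqref{contract}, the compact set $\cC'=\{v\in\cC:v(M)\le p_c-\epsilon\}$ is
mapped into itself. So $\cK=\bigcap_nS^n\cC'$ is compact and $S\cK=\cK$. Put
\[
\Omega=\{u:u(\infty)<p_c<u(0)\},\qquad
\Omega_\eta=\{u:u(\eta)\ge p_c+\eta,\ u(1/\eta)\le p_c-\eta\}.
\]
The set $\Omega$ is open and $S\Omega\subset\Omega$. The sets $\Omega_\eta$ are
compact and convex, and their interiors increase to $\Omega$ as
$\eta\downarrow0$.

\begin{lem}\label{lem-attr}
We have $\cK\subset\cF$. If $\mathcal B\subset\cC\cap\Omega$ is compact, then
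every neighborhood of $\cK$ contains $S^n\mathcal B$ for all large $n$.
\end{lem}

\begin{proof}
We have $\mathcal B\subset\Omega_\eta$ for some $\eta$. By \eqref{perc},
$S^kv(b^k/\eta)\le g^k(p_c-\eta)\le p_c-\epsilon$ for some $k$ and all
$v\in\mathcal B$. Repeated use of \eqref{contract} then takes $\mathcal B$ into
$\cC'$. The compact sets $S^n\cC'$ decrease to $\cK$, which proves the second
claim.

Let $v\in\cK$. From $S^k\cK=\cK$ we get $v(\infty)\le g^k(p_c-\epsilon)$ for all
$k$. So $v(\infty)=0$.

If $v(0)\le p_c$, then $v\le D_Mz$ by convexity. By \eqref{repel},
$S^kv\le D_{M\gamma^{-k}}z$. The right side tends to the constant
$p_c-\epsilon\in\cP$, so $v\in\cP$, a contradiction. The function
$v\mapsto v(0)$ is lower semicontinuous, so it has a minimum $q>p_c$ on $\cK$.
Then $v(0)\ge g^k(q)$ for all $k$. So $v(0)=1$.

Finally, let $r(v)=\inf\{x:v(x)=0\}$. This function is also lower
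semicontinuous. Suppose that its minimum on $\cK$ is finite and is attained at
$Sv$, with $v\in\cK$. Put $r=r(v)$. Then
\[
b\,\phi_S(r,\dots,r)=r(Sv)\le r ,
\]
and $r<\infty$ because $r(Sv)<\infty$. By \eqref{phi},
$\phi_S(y)\le b^{-1}\max_jy_j$ on $[0,r]^s$. Hence $S$ preserves the laws
supported in $[-r,r]$, and multiplies their second moment by at most
$b\cdot s/b^2=s/b<1$. So $v\in\cP$, a contradiction. Thus $r(v)=\infty$ on
$\cK$.
\end{proof}

\subsubsection{There is no intermediate phase}

\begin{lem}\label{lem-sharp}
If $v\in\cC\cap\Omega$ and $a>1$, then $D_av\in\cO$.
\end{lem}

\begin{proof}
Let $v_n=S^nv$ and $u_n=S^nD_av$. By Lemma~\ref{lem-strict}(i), $u_n\ge D_av_n$.
By Lemma~\ref{lem-attr}, all limit points of $(v_n)$ are in $\cK\subset\cF$. So
the $\|\cdot\|$-distance from $v_n$ to $\cK$ tends to zero. Let $C'$ be the
constant of Lemma~\ref{lem-reduced} for $G=S$ and this $\cK$.

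Let $a_*\ge a$ be the supremum of the $a'$ such that $\bar u\ge D_{a'}\bar v$
for every limit point $(\bar u,\bar v)$ of $(u_n,v_n)$. Take one such point,
along a subsequence $n_k$. If $a_*=\infty$, then $\bar u\equiv1$. Since $\cO$ is
open, $D_av\in\cO$.

Suppose that $a_*<\infty$. Since $a_*>1$, Lemma~\ref{lem-strict}(ii) gives
\[
S\bar u\ge SD_{a_*}\bar v>D_{a_*}S\bar v .
\]
Apply Lemma~\ref{lem-slide} with $\kappa=1/(8C')$ and a small $\eta$. For
$n=n_k+1$ with $k$ large, it gives $u_n\ge D_{a_*(1+\eta)}v_n-\kappa\eta$. Now
iterate Lemma~\ref{lem-reduced}, using $v_{n+j}$ as the reference state at step
$j$. We obtain
\[
u_{n+j}\ge D_{a_j}v_{n+j}-2^{-j}\kappa\eta,\qquad
a_j\ge a_*(1+\eta)(1-\eta/4)>a_* .
\]
The requirement $a_j\ge1$ holds at every step. Letting $j\to\infty$ contradicts
the definition of $a_*$.
\end{proof}

Let $u\in\Omega$. The state $D_\beta u$ tends to the constant $u(\infty)\in\cP$
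as $\beta\to0$, and to the constant $u(0)\in\cO$ as $\beta\to\infty$. So
$\{\beta:D_\beta u\in\cP\}$ is an open interval $(0,\beta_c(u))$ with
$\beta_c(u)\in(0,\infty)$. Since $\cO$ is open, $D_{\beta_c(u)}u\in\cC$. By
Lemma~\ref{lem-sharp}, $D_\beta u\in\cO$ for all $\beta>\beta_c(u)$. Since $\cP$
and $\cO$ are open, $\beta_c(\cdot)$ is continuous on $\Omega$.

\subsubsection{Proof of (i)--(iii)}

Let $u$ be the state of $J$, and $\beta_c=\beta_c(u)$. The first claims of (i)
and (ii) follow from \eqref{xi} and \eqref{ordered}. Part (iii) follows from
Lemma~\ref{lem-attr}.

For each $n$, $m_n(\beta)\to m_n(\beta_c)\ge b^{-2}$ as $\beta\uparrow\beta_c$.
By \eqref{xi}, $\liminf\xi(\beta)\ge s^n/(2\log b)$. Since $n$ is arbitrary,
$\xi(\beta)\to\infty$.

By (iii), there is $x_1$ with $S^nD_{\beta_c}u(x_1)<\delta_0$ for all $n$. Choose
$a$ with $w(x_1/a)\ge1-\delta_0$. For fixed $n$ and $\beta$ close to $\beta_c$,
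\eqref{start} gives $S^nD_\beta u\le D_aw+\delta_0$. Then
Lemma~\ref{lem-barrier}(i) gives $\lambda^n\Upsilon(\beta)\le2a$. Since $n$ is
arbitrary, $\Upsilon(\beta)\to0$ as $\beta\downarrow\beta_c$.

\subsubsection{Proof of (iv)}

We use Horn's theorem \cite{Ho}. Let $B_0\subset B_1\subset B_2$ be nonempty
convex subsets of a Banach space, with $B_0$ and $B_2$ compact and $B_1$ open
relative to $B_2$. Let $f$ be a continuous map from $B_2$ into the space.
Suppose that for some $k\ge1$ we have $f^j(B_1)\subset B_2$ for $1\le j<k$, and
$f^j(B_1)\subset B_0$ for $k\le j<2k$. Then $f$ has a fixed point in $B_0$.

We work in $L^1(e^{-x}dx)$, with
\[
f(u)=SD_{\beta_c(u)}u .
\]
This map is continuous from $\Omega$ into $\cC\cap\Omega$, and it equals $S$ on
$\cC\cap\Omega$. Choose $\eta$ so that $\cK$ lies in the interior of
$B_0=\Omega_\eta$, and let
\[
B_1=\{u\in\cU:u(\eta/2)>p_c+\eta/2,\ u(2/\eta)<p_c-\eta/2\}\subset\Omega_{\eta/2}.
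\]
Apply Lemma~\ref{lem-attr} to the compact set $f(\Omega_{\eta/2})$. It gives $k$
with $f^j(\Omega_{\eta/2})\subset B_0$ for all $j\ge k$. Choose
$B_2=\Omega_{\eta'}$ containing the compact sets $f^j(\Omega_{\eta/2})$,
$0\le j<k$.

Horn's theorem gives $v=f(v)$. Then $v\in\cC\cap\Omega$, so $Sv=v$. By
Lemma~\ref{lem-attr}, $v\in\cK\subset\cF$. \qed

\section{Discussion}\label{sec-discussion}

Unimodality is what makes the recursions monotone, and our results do not cover
other laws, in particular $J=\pm1$. Some restriction is necessary. If $J$ is
integer-valued and $\theta<0$, then $J_n/L^\theta$ cannot converge to a law with
a density. For $\theta>0$ one expects Theorem~\ref{thm-zero} to hold much more
generally.

We have not proved that the critical fixed distribution is unique, or that $K_n$
converges at $\beta_c$. The critical exponents there also remain open. For
$2<d<3$, the sign of $\theta$ decides whether there is an ordered phase, but
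Theorem~\ref{thm-bounds} does not determine that sign in general. Finally, all
our statements concern the hierarchical lattice. They make no claim about the
Edwards--Anderson model on $\mathbb Z^d$.

\end{document}
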